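\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\MR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Setup}[Theorem]{Setup}
\newtheorem{Remark}[Theorem]{Remark}

\title{Koszul filtrations and their characteristic sets}
\author{Claude}
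\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berghofer asked how the existence of a Koszul filtration in characteristic
zero is related to its existence in other characteristics. We answer this
question by determining all sets that occur as the set of characteristics in
which a standard graded $\ZZ$-algebra has a Koszul filtration. A set occurs if
and only if it is finite or contains $0$, and the primes outside it are
recursively enumerable. Each such set is realized by an Artinian algebra of
socle degree three that is Koszul over every field. We also show that the
existence of a Koszul filtration is undecidable for Koszul algebras, and that
an algebra can have a Koszul filtration without having a finite one. In socle
degree two, a Koszul filtration can always be replaced by a finite one.
\end{abstract}

\maketitle

\section{Introduction}

Two methods account for most proofs that a commutative graded algebra is
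Koszul: quadratic Gr\"obner bases and Koszul filtrations. The latter were
introduced by Conca, Trung and Valla \cite{CTV01}, and they generalize the
strongly Koszul algebras of Herzog, Hibi and Restuccia \cite{HHR00}. Let $R$ be
a standard graded algebra over a field. A \emph{Koszul filtration} of $R$ is a
family $\MF$ of ideals generated by linear forms which contains $0$ and the
graded maximal ideal, and in which every nonzero member $I$ can be written as
\[
I=J+(x),\qquad x\in R_1\setminus J,\qquad\text{with}\quad J\in\MF
\quad\text{and}\quad J:x\in\MF .
\]
Such a family is a certificate that $R$ is Koszul; see \cite{CDR13} for a
survey.

Berghofer, Nicklasson, Thompson and Westerb\"ack \cite{BNTW26} recently showed
that a quadratic Gr\"obner basis does not guarantee a Koszul filtration. They
also gave algorithms that search for Koszul filtrations, and an example in
which characteristic $2$ is exceptional. Berghofer \cite{Ber26} then proved that
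the pinched Veronese algebra has no Koszul filtration over any field, after
observing this over $\mathbb F_2$ and $\mathbb F_3$. At the end of
\cite{Ber26}, she raises the question of when Koszul filtrations in
characteristic $0$ are related to Koszul filtrations in other characteristics.

Here we determine all such relations. Let $\MR$ be a standard graded
$\ZZ$-algebra, and write $\MR_K=\MR\otimes_\ZZ K$ for a field $K$. Borrowing a
term from matroid theory, we call
\[
\chi(\MR)=\{\chara K:\ \MR_K\text{ has a Koszul filtration}\}
\]
the \emph{characteristic set} of $\MR$. The characteristic set of a matroid is
either finite without $0$, or cofinite with $0$ \cite{Kah82}. The same
dichotomy holds for the existence of a quadratic Gr\"obner basis. For Koszul
filtrations the answer is very different.

\medskip
\noindent
\textbf{Theorem A (Theorem~\ref{thm:charsets}).}
Let $X$ be a subset of $\{0\}\cup\{\text{primes}\}$. Then $X=\chi(\MR)$ for
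some standard graded $\ZZ$-algebra $\MR$ if and only if
\begin{enumerate}
\item $X$ is finite or $0\in X$; and
\item the set of primes not in $X$ is recursively enumerable.
\end{enumerate}
In this case $\MR$ can be chosen free over $\ZZ$, with $\MR_3\cong\ZZ$ and
$\MR_4=0$, and such that $\MR_K$ is Koszul for every field $K$.
\medskip

Thus Koszul filtrations in infinitely many characteristics yield one in
characteristic $0$. In the other direction nothing follows, since $X=\{0\}$
occurs. The closest earlier phenomenon that we know is Roos's family of
quadratic algebras \cite{Roo93}, in which an integer parameter delays the
failure of Koszulness to an arbitrary homological degree. In our algebras
Koszulness never fails; only the filtration depends on the field.

To prove Theorem~A, we associate an algebra to a machine that moves a vector
along the edges of a finite graph. The annihilator of a vector contains both
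its successors and its predecessors. A cubic form prevents a Koszul filtration
from using the predecessors, so the filtration has to follow an infinite run
of the machine. Since these machines can simulate arbitrary computations, we
also obtain the following result.

\medskip
\noindent
\textbf{Theorem B (Theorem~\ref{thm:undecidable}).}
Let $K$ be a field that is not algebraic over a finite field. No algorithm
decides whether $\MR_K$ has a Koszul filtration, even for algebras $\MR$ with
$\MR_4=0$ that are Koszul over every field.
\medskip

Finally, socle degree three cannot be lowered in these results. If $R_3=0$ and
$R$ has a Koszul filtration, then it has one with fewer than $3^{n+1}$ members,
where $n=\dim R_1$ (Theorem~\ref{thm:finite}). For such algebras the classical
dichotomy holds. In contrast, there is a $\QQ$-algebra with $\dim R_3=1$ that
has a Koszul filtration but no finite one (Corollary~\ref{cor:infinite}).

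\section{Preliminaries}

\subsection{Koszul filtrations}
All algebras are commutative. A \emph{standard graded} algebra over a field or
over $\ZZ$ is generated by finitely many elements of degree one. Let $R$ be a
standard graded algebra over a field $K$, with graded maximal ideal $\mm$. It
is \emph{Koszul} if $\Tor_i^R(K,K)_j=0$ for $j\neq i$. An ideal is
\emph{linear} if it has the form $(U)$ for a subspace $U\subseteq R_1$. An
algebra with a Koszul filtration is Koszul \cite{CTV01}. By flatness, a Koszul
filtration of $R$ extends to one of $R\otimes_KK'$ for every field extension
$K'$ of $K$.

Let $\MF$ be a Koszul filtration and let $I\in\MF$. Applying the definition
repeatedly gives a basis $x_1,\ldots,x_m$ of $I_1$ such that
\[
(x_1,\ldots,x_i)\in\MF\quad\text{and}\quad (x_1,\ldots,x_{i-1}):x_i\in\MF
\qquad\text{for }1\le i\le m .
\]
We call such a basis a \emph{flag} of $I$.

\begin{Remark}\label{rem:basic}
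We will use two standard facts.
\begin{enumerate}
\item If a linear ideal $I$ contains $R_2$, then every proper homogeneous ideal
containing $I$ is linear.
\item Let $\mathfrak b\subseteq\mm$ be a homogeneous ideal. If the associated
graded algebra $\gr_{\mathfrak b}R$, with the grading inherited from $R$, is
Koszul, then so is $R$. Indeed, filtering the bar complex gives
$\dim\Tor^R_i(K,K)_j\le\dim\Tor^{\gr_{\mathfrak b}R}_i(K,K)_j$.
\end{enumerate}
\end{Remark}

\subsection{First-order logic}
We need the following results, for which we refer to \cite{Mar02}. A
first-order theory has a model if each of its finite subsets has one. In a
finite language, the sentences that have no model form a recursively enumerable
set. The theory of algebraically closed fields of a given characteristic is
complete and decidable. A sentence in the language of rings holds in the
algebraically closed fields of characteristic $0$ if and only if it holds in
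those of characteristic $p$ for all but finitely many primes $p$.

\subsection{Counter machines}
A \emph{counter machine} is a finite deterministic program acting on finitely
many counters with values in $\{0,1,2,\ldots\}$. It can increment a counter,
branch according to whether a counter is zero, decrement a nonzero counter,
and halt. For every recursively enumerable set $\Sigma$ of natural numbers
there is a counter machine which, started with the values $(n,0,\ldots,0)$,
halts if and only if $n\in\Sigma$. It is undecidable whether a given counter
machine halts when all counters start at $0$; see \cite{Min67}.

\section{Restrictions on characteristic sets}\label{sec:restrictions}

In this section we prove the necessity of the conditions in Theorem~A, and we
treat the algebras with $R_3=0$.

Fix a presentation $\MR=\ZZ[x_1,\ldots,x_n]/(f_1,\ldots,f_l)$. We encode a
linear ideal of $\MR_K$ by an $n\times n$ matrix whose rows are the coefficient
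vectors of its generators. By Hermann's degree bound \cite{Her26,Sei74}, the
colon of a linear ideal by a linear form is generated in degrees at most $D$,
where $D$ is computable from $n$ and the degrees of the $f_i$, and does not
depend on $K$. Hence the relation
\begin{equation}\label{eq:step}
x\notin J,\qquad I=J+(x),\qquad J:x=L
\end{equation}
between linear ideals $I,J,L$ and a linear form $x$ can be tested by linear
algebra in degrees at most $D$. It is therefore expressed, over all fields, by
one formula in the language of rings.

\begin{Proposition}\label{prop:necessary}
Let $\MR$ be a standard graded $\ZZ$-algebra.
\begin{enumerate}
\item If $\chi(\MR)$ is infinite, then $0\in\chi(\MR)$.
\item The set of primes not in $\chi(\MR)$ is recursively enumerable.
\item If $\MR_K$ has a finite Koszul filtration for some field $K$ of
characteristic $0$, then $\chi(\MR)$ contains all but finitely many primes.
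\end{enumerate}
\end{Proposition}

\begin{proof}
Add to the language of rings a predicate with $n^2$ arguments. Using
\eqref{eq:step}, we can write a sentence $\sigma$ saying that the structure is
a field $K$, and that the ideals encoded by the matrices satisfying the
predicate form a Koszul filtration of $\MR_K$. A prime $p$ lies outside
$\chi(\MR)$ if and only if $\sigma\wedge(p=0)$ has no model. This proves~(2).
If $\chi(\MR)$ is infinite, then every finite subset of
$\{\sigma\}\cup\{p\ne0: p\text{ prime}\}$ has a model, which proves~(1).

For a fixed $c$, the existence of a Koszul filtration with at most $c$ members
is a sentence in the language of rings. In the situation of~(3), such a
sentence holds in the algebraic closure of $K$. Hence it holds in
$\overline{\mathbb F}_p$ for all but finitely many~$p$.
\end{proof}

When $R_3=0$, every colon $J:x$ by a linear form contains $R_2$. This allows us
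to pass Koszul filtrations to quotients.

\begin{Lemma}\label{lem:quotient}
Suppose that $R_3=0$. Let $\MF$ be a Koszul filtration of $R$, and let
$x\in R_1$. Then the images of the members of $\MF$ belong to a Koszul
filtration of $R/(x)$.
\end{Lemma}

\begin{proof}
Denote images in $R'=R/(x)$ by a prime. Let $\MF'$ consist of the ideals $I'$
with $I\in\MF$, together with all linear ideals that contain $I'$ for some
$I\in\MF$ with $R_2\subseteq I$.

Let $I\in\MF$ with $I'\neq0$. In a flag of $I$, take the last step
$J\subset J+(y)$ with $y'\notin J'$. Then $I'=J'+(y')$. The ideal $J':y'$
contains $(J:y)'$, and $R_2\subseteq J:y\in\MF$. By
Remark~\ref{rem:basic}(1), it is linear and belongs to $\MF'$.

Any other nonzero member $L$ of $\MF'$ properly contains some $I'$ with
$R_2\subseteq I\in\MF$. Choose a hyperplane $U$ of $L_1$ containing $I'_1$.
Then $(U)\in\MF'$, and $(U):L$ is the graded maximal ideal.
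\end{proof}

\begin{Theorem}\label{thm:finite}
Suppose that $R_3=0$ and $\dim R_1=n$. Every member of a Koszul filtration of
$R$ belongs to a Koszul filtration with at most $c_n=(3^{n+1}-1)/2$ members.
\end{Theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $\MF$ be a Koszul
filtration and $I\in\MF$. We may assume $I\ne0$. Let $x$ be the first element
of a flag of $I$. Since $R$ is Artinian, $0:x$ is a nonzero member of $\MF$.
Let $y$ be the first element of one of its flags. Then $0:y\in\MF$, and
\[
x\in I,\qquad x\in 0:y,\qquad y\in 0:x .
\]
By Lemma~\ref{lem:quotient} and induction, there are two Koszul filtrations of
$R/(x)$ containing the images of $I$ and $0:y$, respectively, and one of
$R/(y)$ containing the image of $0:x$, each with at most $c_{n-1}$ members.
Take the preimages in $R$ of all their members, and add the zero ideal. This
family contains $I$, $0:x$ and $0:y$. The defining condition holds for $(x)$
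and $(y)$ with $J=0$, and for the other nonzero members it is inherited from
the quotients. So the family is a Koszul filtration with at most
$3c_{n-1}+1=c_n$ members.
\end{proof}

\begin{Corollary}\label{cor:short}
If $\MR_3=0$, then $\chi(\MR)$ is either finite without $0$, or cofinite with
$0$. For such $\MR$, the existence of a Koszul filtration over an algebraically
closed field of given characteristic is decidable.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:finite}, the existence of a Koszul filtration of $\MR_K$ is
a sentence in the language of rings, and this sentence is computable from a
presentation of $\MR$.
\end{proof}

\section{Machines and machine algebras}\label{sec:machines}

We now introduce the algebras used in Theorems~A and~B. They are built from
free $\ZZ$-modules of finite rank and their direct summands, so the
construction commutes with passage to a field $K$. Once $K$ is fixed, we use
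the same symbols for the resulting vector spaces.

\begin{Definition}\label{def:machine}
Consider the following data:
\begin{itemize}
\item a finite simple graph without triangles, with at least three vertices,
and with a distinguished vertex $o$;
\item an integer $r\ge2$, and a copy $S_q$ of $\ZZ^r$ for each vertex $q$;
\item for each edge $\{p,q\}$, a direct summand $N_{pq}=N_{qp}$ of
$S_p\otimes S_q=S_q\otimes S_p$;
\item for each ordered pair $(p,q)$ of adjacent vertices, a direct summand
$B_{pq}$ of $S_q$.
\end{itemize}
Over a field $K$, a \emph{configuration} is a nonzero vector of some $S_p$. For
a configuration $s\in S_p$ and a neighbour $q$ of $p$, put
\[
S_q(s)=\{s'\in S_q:\ s\otimes s'\in N_{pq}\}.
\]
We say that $s$ \emph{moves to} $s'$ if $s'\in S_q(s)\setminus B_{pq}$. A
\emph{run} is a sequence of configurations which starts in $S_o$, and in which
each term moves to the next. The data form a \emph{machine} $\MM$ if, over
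every field,
\begin{equation}\label{eq:regular}
\dim S_q(s)\le1\quad\text{whenever $s\in S_p$ occurs in a run and $q$ is a
neighbour of $p$.}
\end{equation}
\end{Definition}

\begin{Setup}\label{setup}
Fix a machine $\MM$. Add to its graph a vertex $*$ adjacent only to $o$. Let
$S_*=\ZZ^r$, let $N_{o*}$ be spanned by the tensors $s\otimes s$, and let
$B_{o*}$ and $B_{*o}$ be zero. The enlarged graph still has no triangles, and
we write $p\sim q$ for adjacency in it. Runs of $\MM$ do not use the new edge.

Put $k=r+2$. For each vertex $q$ of the enlarged graph, let $C_q=\ZZ^k$ and
$G_q=\ZZ$, and set
\[
V_q=S_q\oplus C_q\oplus G_q,\qquad E=\bigoplus_qV_q,\qquad H=S_o\oplus V_* .
\]
Write $\odot$ for the product in a symmetric algebra, and identify
$S_p\odot S_q$ with $S_p\otimes S_q$ for $p\neq q$. Define direct summands
$N\subseteq N^+\subseteq N'$ of $\Sym^2E$ by
\begin{align*}
N&=\sum_q\,(C_q\odot V_q+G_q\odot S_q)+\sum_{\{p,q\}\text{ an edge of }\MM}N_{pq},
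\qquad\qquad N^+=N+N_{o*},\\
N'&=N^++\sum_{p\neq q,\ p\not\sim q}S_p\odot S_q+\sum_{p\sim q}C_p\odot B_{pq},
\end{align*}
where the last sum is over ordered pairs. Let $W=\Sym^2E/N'$, and write
$x\circ x'$ for the class of $x\odot x'$ in $W$. Put $F=E\oplus W$. The
summands $S_q$, $C_q$, $G_q$ and $W$ are the \emph{blocks} of $F$.
\end{Setup}

The blocks give a multigrading of $\Sym^2F$, for which $N$, $N^+$ and $N'$ are
homogeneous. We first record the consequence of this that we need.

\begin{Lemma}\label{lem:blocks}
Let $x\in E$ have a nonzero component in at most one of the blocks $C_q$, and
let $x_i$ be any nonzero block component of $x$. If $v\in F$ and
$x\odot v\in N$, then $v\in E$ and $x_i\circ v=0$. If moreover $x_i$ lies in
$C_p$ or in $G_p$, then $C_p\circ v=0$.
\end{Lemma}

\begin{proof}
The symmetric square of a block other than the $C_q$ meets $N$ trivially. So
$x$ and $v$ cannot both have a nonzero component in such a block. For $j\ne i$
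we have $x_i\odot v_j+x_j\odot v_i\in N$, and one of these two terms is zero:
either $x_j=0$, or one of the blocks $i,j$ is not of the form $C_q$. Hence
$x_i\odot v_j\in N$. Also $x_i\odot v_i\in N$, so $x_i\odot v\in N$. This gives
$v\in E$ and $x_i\circ v=0$. If $x_i$ lies in $C_p$ or in $G_p$, it also gives
$v\in V_p$, and then $C_p\circ v=0$.
\end{proof}

Next we define the cubic form. Choose a basis of $W$, and let
$\langle\,,\rangle$ be the corresponding dot product. Let $\gamma\colon E\to\ZZ$
be the first coordinate on each $C_q$, and zero on the other blocks. Let $\Phi$
be the symmetric trilinear form on $F$ that vanishes on $E^3$ and on $W^3$, and
satisfies
\[
\Phi(x,x',w)=\langle x\circ x',w\rangle,\qquad
\Phi(x,w,w')=\gamma(x)\langle w,w'\rangle
\qquad(x,x'\in E,\ w,w'\in W).
\]
For a subspace $U\subseteq F$, put
\[
U^\perp=\{v\in F:\ \Phi(u,v,-)=0\text{ for all }u\in U\}.
\]
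For $x,x'\in E$, we have $\Phi(x,x',-)=0$ if and only if $x\circ x'=0$.

\begin{Lemma}\label{lem:perp}
Let $p\sim q$, and let $s'\in S_q\setminus B_{pq}$. Then
\begin{enumerate}
\item $C_p^\perp\subseteq E$;
\item $(Ks'+C_p+G_p)^\perp=S_p(s')$;
\item $(Ks'+V_p)^\perp=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $0\ne c\in C_p$ and $x\in E$, we have $c\circ x=0$ if and only if
$x\in V_p+\sum_{q'\sim p}B_{pq'}$. This condition does not depend on $c$. Let
$x+w\in C_p^\perp$, with $x\in E$ and $w\in W$. Pairing with $W$ gives
$c\circ x+\gamma(c)w=0$ for all $c\in C_p$. Taking $c\ne0$ with $\gamma(c)=0$,
we see that $C_p\circ x=0$. Hence $w=0$, which proves~(1).

An element $x\in E$ satisfies $G_p\circ x=0$ if and only if
$x\in S_p\oplus C_p$. Thus $(C_p+G_p)^\perp=S_p\oplus C_p$. Let $s\in S_p$ and
$c\in C_p$. Since $s'\notin B_{pq}$, we have $s'\circ(s+c)=0$ if and only if
$c=0$ and $s\in S_p(s')$. This proves~(2). Finally, $s\circ s\neq0$ for every
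nonzero $s\in S_p$, so (3) follows from~(2).
\end{proof}

We want products of elements of $F$ to vanish according to $N$, rather than
$N'$. For this purpose we add socle elements of degree two. Put
\[
T=\Sym^2F/N,\qquad P=\ZZ^k\otimes\ZZ^3,\qquad Y=\ZZ^3\otimes T,\qquad
M=P\otimes T ,
\]
and let $\omega=\sum_{i=1}^3\varepsilon_i\otimes\varepsilon_i\in P$, where the
$\varepsilon_i$ are standard basis vectors. Let $\pi\colon E\to\ZZ^k$ be the
identity on each $C_q$, the inclusion of the first $r$ coordinates on each
$S_q$, and zero on each $G_q$. Choose a linear map
$\rho\colon F\to\Hom(\ZZ^3,P)$ such that
\[
\rho(x)=\pi(x)\otimes-\quad\text{for }x\in E,\qquad\text{and}\qquad
\rho(W)=\Hom(\ZZ^3,P).
\]
This is possible because the summands $C_p\circ C_q$ with $p\neq q$ show that
$W$ has rank at least $3k^2\ge 9k$.

\begin{Definition}\label{def:algebra}
Let $A$ be the graded algebra with
\[
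A_0=\ZZ,\qquad A_1=F\oplus Y,\qquad A_2=F^*\oplus M,\qquad A_3=\ZZ ,
\]
and with the following products. For $u,v\in F$, $y\in Y$ and $f\in F^*$,
\[
uv=\Phi(u,v,-)+\omega\otimes[u\odot v],\qquad
uy=(\rho(u)\otimes1)(y),\qquad uf=f(u),
\]
where brackets denote classes in $T$. Moreover, $YY=YA_2=A_1M=0$. The
\emph{machine algebra} of $\MM$ is
\[
\MR(\MM)=A[e]/(e^2,\,eH),\qquad\deg e=1 .
\]
\end{Definition}

For a linear form $b$ of $A$ or of $\MR(\MM)$, let $\bar b$ denote its
component in $F$. We use the same notation for subspaces. The algebra $A$ is
associative, since $(bb')b''=\Phi(\bar b,\bar b',\bar b'')$ is symmetric. We
have $C_pY=M$ for every $p$. Therefore, over any field,
\begin{equation}\label{eq:degree2}
UA_1=\{f\in F^*:\ f(U^\perp)=0\}\oplus M
\qquad\text{whenever }C_p\subseteq U\subseteq F .
\end{equation}
By Lemma~\ref{lem:perp}(3), $HA_1=A_2$ over every field, and hence over $\ZZ$.
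Consequently $A$ and $\MR=\MR(\MM)$ are standard graded and free over $\ZZ$,
and
\[
\MR_1=A_1\oplus\ZZ e,\qquad \MR_2=A_2\oplus(A_1/H)e,\qquad
\MR_3=\ZZ,\qquad\MR_4=0 .
\]

For a configuration $s\in S_p$, put
\[
\Lambda(s)=C_p\oplus G_p\oplus\bigoplus_qS_q(s),
\]
where $q$ runs through the neighbours of $p$ in the original graph of $\MM$.
For $p=*$ there are no such neighbours.

\begin{Lemma}\label{lem:products}
Over any field, the following statements hold in $A$.
\begin{enumerate}
\item If $x,x'\in E$ and $b,b'\in A_1$ satisfy $xb+x'b'=0$, then
$x\odot\bar b+x'\odot\bar b'\in N$.
\item For every configuration $s$, we have $(0:s)_1=\Lambda(s)$.
\item For every nonzero $a\in A_1$, we have $\dim aA_1>\dim H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The component of the equation in $M$ shows that
\[
\omega\otimes[x\odot\bar b+x'\odot\bar b']\in
\bigl(K\pi(x)+K\pi(x')\bigr)\otimes K^3\otimes T .
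\]
Since the tensor $\omega$ has rank three, the class in brackets is zero.

(2) We have $s\Lambda(s)=0$ because $s\odot\Lambda(s)\subseteq N\subseteq N'$.
Conversely, let $sb=0$, where $b=\bar b+y$. By~(1), $s\odot\bar b\in N$, which
means that $\bar b\in\Lambda(s)$. Then $\pi(s)\otimes y=0$, and so $y=0$.

(3) Note that $\dim H=2r+k+1<3k$. If $a\in Y$, then $aW=P\otimes T_a$ for a
nonzero subspace $T_a\subseteq T$, and $\dim P=3k$. Otherwise $\bar a$ has a
nonzero block component. The enlarged graph has at least four vertices, so
there are three vertices $q$ for which this block is not contained in $V_q$.
Let $C$ be the sum of the three corresponding blocks $C_q$. Then
$c\odot\bar a\notin N$ for every nonzero $c\in C$. By~(1), multiplication by
$a$ is injective on $C$, and $\dim C=3k$.
\end{proof}

\section{Koszul filtrations of machine algebras}

Throughout this section, $\MM$ is a machine as in Setup~\ref{setup}, $K$ is a
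field, and $R=\MR(\MM)_K$. Thus $R/(e)=A$.

\subsection{From a filtration to a run}
The following lemma is the source of all obstructions.

\begin{Lemma}\label{lem:obstruction}
Let $J$ be a linear ideal of $R$, let $b\in R_1\setminus J$, and suppose that
$J:b=(U)$ is linear. Then $UR_1$ has codimension at most one in $R_2$, and
$\dim\bar U^\perp\le1$. If $\bar J_1\neq0$, then $\bar U^\perp=0$.
\end{Lemma}

\begin{proof}
Since $\dim R_3=1$, the space $UR_1=(J:b)_2$ has codimension at most one. If
$\bar J_1\ne0$, then $R_3\subseteq J$, and the codimension is zero. On the
other hand, the component in $F^*$ of any element of $UR_1$ vanishes on
$\bar U^\perp$. Hence the codimension is at least $\dim\bar U^\perp$.
\end{proof}

For the rest of this subsection, let $\MF$ be a Koszul filtration of $R$. Call
a configuration $s$ \emph{live} if $\MF$ contains an ideal $(U)$ with
\[
U\subseteq\Lambda(s)\oplus Ke\qquad\text{and}\qquad\dim\bar U^\perp\le1 .
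\]

\begin{Lemma}\label{lem:first}
Let $(U)\in\MF$ with $\bar U\ne0$, where $U$ is contained in $H\oplus Ke$ or in
some $\Lambda(s)\oplus Ke$. In a flag of $(U)$, let $b$ be the first element
with $\bar b\neq0$. Then $\bar b$ is a live configuration.
\end{Lemma}

\begin{proof}
The elements preceding $b$ generate an ideal $J\subseteq(e)$. Write $x=\bar b$
and $J:b=(U')$. The image of $U'$ in $A$ annihilates $x$. Hence
$x\odot\bar U'\subseteq N$ by Lemma~\ref{lem:products}(1). By
Lemma~\ref{lem:blocks}, every block component of $x$ lies in $(\bar U')^\perp$,
and a nonzero component in $C_p$ or $G_p$ would give
$C_p\subseteq(\bar U')^\perp$. But $\dim(\bar U')^\perp\le1$ by
Lemma~\ref{lem:obstruction}. Therefore $x$ lies in a single block $S_q$.
Finally, $U'\subseteq\Lambda(x)\oplus Ke$ by Lemma~\ref{lem:products}(2), so
$x$ is live.
\end{proof}

The next lemma shows that a flag cannot follow a link that is not a move.

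\begin{Lemma}\label{lem:second}
A live configuration that occurs in a run moves to a live configuration.
\end{Lemma}

\begin{proof}
Let $s\in S_p$ be such a configuration. Choose $(U)$ as in the definition of
liveness, and fix a flag of $(U)$. Clearly $\bar U\neq0$, so
Lemma~\ref{lem:first} provides a live configuration
$s'\in\bar U\subseteq\Lambda(s)$. By \eqref{eq:regular}, $S_q(s)=Ks'$ for a
neighbour $q$ of $p$ in $\MM$. It remains to prove that $s'\notin B_{pq}$.
Suppose that $s'\in B_{pq}$.

Since $C_q\subseteq(Ks')^\perp$, we have $\bar U\neq Ks'$. Hence the flag has a
step $J\subset J+(b)$ with $\bar J_1=Ks'$ and $\bar b\notin Ks'$. After
subtracting an element of $J_1$ from $b$, we may assume that $x=\bar b$ has no
component in $S_q$. Write $J:b=(U')$, and let $v\in\bar U'$. Passing to $A$ and
using Lemma~\ref{lem:products}(1), we obtain
\begin{equation}\label{eq:second}
x\odot v+s'\odot v'\in N\qquad\text{for some }v'\in F .
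\end{equation}

Fix a nonzero block component $x_i$ of $x$. Its block is $C_p$, or $G_p$, or
$S_{q'}$ for a neighbour $q'\neq q$ of $p$. In the last case $q'\not\sim q$,
because the graph has no triangles. In all three cases, the product of this
block with $S_q$ meets $N$ trivially. Let $v_q$ be the component of $v$ in
$S_q$. Then \eqref{eq:second} gives $x_i\otimes v_q+v'_i\otimes s'=0$, and so
$v_q\in Ks'$. The components of \eqref{eq:second} that do not involve $S_q$
give $x\odot(v-v_q)\in N$. Thus Lemma~\ref{lem:blocks} applies to $v-v_q$.

If $x_i\in S_{q'}$, then $x_i\circ(v-v_q)=0$. Also $x_i\circ s'=0$, since
$q'\not\sim q$. Hence $x_i\in(\bar U')^\perp$. If $x_i$ lies in $C_p$ or $G_p$,
then $C_p\circ(v-v_q)=0$. Also $C_p\circ s'=0$, since $s'\in B_{pq}$. Hence
$C_p\subseteq(\bar U')^\perp$. Both conclusions contradict
Lemma~\ref{lem:obstruction}, because $\bar J_1\ne0$.
\end{proof}

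The variable $e$ forces the filtration to begin at the vertex $o$.

\begin{Lemma}\label{lem:start}
There is a live configuration in $S_o$.
\end{Lemma}

\begin{proof}
Let $a+\lambda e$, with $a\in A_1$, be the first element of a flag of $\mm$.
Its annihilator is the linear ideal $(U)$, where
\[
U=\{b+\mu e:\ b\in A_1,\ ab=0,\ \lambda b+\mu a\in H\}.
\]
We claim that $a\in H$. Suppose that $a\notin H$.

\smallskip\noindent
\emph{Case $\lambda=0$.} Then $U=\{b\in A_1: ab=0\}$. The ideal $(U)$ contains
$(A_1/H)e$, as this space lies in the socle of $R$. Therefore $U+H=A_1$, and
$\dim aA_1\le\dim H$. This contradicts Lemma~\ref{lem:products}(3).

\smallskip\noindent
\emph{Case $\lambda\ne0$.} Then $U_0=\{u\in H: au=0\}$ has codimension at most
one in $U$. Write $a=\bar a+y$, and let $u\in U_0$. By
Lemma~\ref{lem:products}(1), $u\odot\bar a\in N$, and hence
$\pi(u)\otimes y=0$. If $y\neq0$, then $\pi(u)=0$. If $y=0$, then $\bar a$ has
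a nonzero component in a block outside $H$, and $u\odot\bar a\in N$ forces the
component of $u$ in $C_*$ to vanish. In either case $\dim\pi(U_0)\le r$.

Put $t=\dim T$. We have $U_0e=0$ and $\dim U_0Y\le3rt$. Moreover
$\dim U_0F\le t$, because the product $F\times F\to A_2$ factors through $T$.
Consequently
\[
\dim UR_1\le 3rt+t+\dim R_1=\dim F+(3r+4)t+1 .
\]
However, $\dim R_2\ge\dim F+(3r+6)t$, and $t>1$. This contradicts
Lemma~\ref{lem:obstruction}, and the claim follows.

\smallskip
If $a\neq0$, apply Lemma~\ref{lem:first} to $(a+\lambda e)\in\MF$. If $a=0$,
apply it to $0:e=(H,e)\in\MF$. We obtain a live configuration in $H$, that is,
in $S_o$ or in $S_*$. A configuration $s\in S_*$ is not live, since
Lemma~\ref{lem:first} would then give a configuration in
$\Lambda(s)=C_*\oplus G_*$.
\end{proof}

\subsection{From a run to a filtration}
In the construction below, the square-zero spaces $C_p$ play the part of the
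linear form $x$ with $x^2=0$ and $x\mm=\mm^2$ that is used in
\cite{Con00,AIS08}.

We treat a degeneration of $A$ at the same time. Choose a decomposition
$T=T'\oplus T''$ with $T''=N^+/N$. Let $A^+$ be defined in the same way as $A$,
except that $[u\odot v]$ is replaced by its component in $T'$. This component
vanishes if and only if $u\odot v\in N^+$. Formula \eqref{eq:degree2} holds in
$A^+$. The proofs of Lemma~\ref{lem:products}(1) and~(2) also apply, with $N^+$
in place of $N$ and with the edge $\{o,*\}$ included in the definition of
$\Lambda(s)$.

\begin{Proposition}\label{prop:construction}
The algebra $A^+$ has a Koszul filtration containing $(H)$. If $\MM$ has an
infinite run over $K$, then the same holds for $A$.
\end{Proposition}

\begin{proof}
For $A$, let $s_0,s_1,\ldots$ be an infinite run, with $s_i\in S_{q_i}$. For
$A^+$, let $q_0,q_1,\ldots$ be the sequence $o,*,o,*,\ldots$, and let $s_i$ be
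the first basis vector of $S_{q_i}$. In both cases put $q_{-1}=*$. Then, for
all $i\ge0$,
\[
s_i\notin B_{q_{i-1}q_i},\qquad s_is_{i+1}=0,\qquad S_{q_i}(s_{i+1})=Ks_i .
\]
For $A$, the last equality uses \eqref{eq:regular}. Set
\[
L_i=Ks_i\oplus C_{q_{i-1}},\qquad D_i=Ks_i\oplus V_{q_{i-1}},
\]
so that $L_i\subseteq D_i\subseteq E$. Let $\MF$ consist of $0$ and of the
linear ideals $(U)$ such that, for some $i\ge0$, one of the following holds:
\[
\text{(a) } Ks_i\subseteq U\subseteq L_i;\qquad
\text{(b) } L_i\subseteq U\subseteq E;\qquad
\text{(c) } D_i\subseteq U .
\]
By Lemma~\ref{lem:perp}(3) and \eqref{eq:degree2}, the ideal $(D_i)$ contains
all elements of degree two. Hence, by Remark~\ref{rem:basic}(1), every proper
homogeneous ideal containing some $D_i$ belongs to $\MF$. In particular, $\MF$
contains $\mm$ and $(H)$. Since $L_i$ is of type (a) and $D_i$ is of type (b),
it suffices to check the defining condition in the following four cases.

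\smallskip\noindent
\emph{Case 1: $U=Ks_i$.} The space $\Lambda=(0:s_i)_1$ satisfies
$L_{i+1}\oplus G_{q_i}\subseteq\Lambda\subseteq E$, and $s_i\in\Lambda^\perp$.
By Lemma~\ref{lem:perp}(2), $\Lambda^\perp=Ks_i$. Formula \eqref{eq:degree2}
now shows that $(\Lambda)$ and $0:s_i$ agree in degree two. Both ideals contain
all elements of degree three. Thus $0:s_i=(\Lambda)$, which is of type (b) for
the index $i+1$.

\smallskip\noindent
\emph{Case 2: $Ks_i\subsetneq U\subseteq L_i$.} Write $U=U'\oplus Kc$ with
$s_i\in U'$ and $c\in C_{q_{i-1}}$. Then $(U')\in\MF$. Since $cV_{q_{i-1}}=0$,
the ideal $(U'):c$ contains $D_i$.

\smallskip\noindent
\emph{Case 3: $L_i\subsetneq U\subseteq E$.} Write $U=U'\oplus Kx$ with
$L_i\subseteq U'$. Then $(U')\in\MF$, and $(U')^\perp\subseteq E$ by
Lemma~\ref{lem:perp}(1). As $\Phi$ vanishes on $E^3$, formula
\eqref{eq:degree2} gives $xE\subseteq(U')$. So $(U'):x$ contains $D_i$.

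\smallskip\noindent
\emph{Case 4: $D_i\subsetneq U$.} Write $U=U'\oplus Kx$ with $D_i\subseteq U'$.
Then $(U')\in\MF$ and $(U'):x=\mm$.
\end{proof}

\subsection{Main theorem}
We can now compare the two directions.

\begin{Theorem}\label{thm:main}
Let $\MM$ be a machine, and let $K$ be a field. Then $\MR(\MM)_K$ is Koszul. It
has a Koszul filtration if and only if $\MM$ has an infinite run over $K$.
\end{Theorem}

\begin{proof}
If $R=\MR(\MM)_K$ has a Koszul filtration, then Lemmas~\ref{lem:start}
and~\ref{lem:second} produce an infinite run of live configurations.
Conversely, suppose that there is an infinite run.
Proposition~\ref{prop:construction} gives a Koszul filtration of $A=R/(e)$
containing $(H)$. Since $0:e=(H,e)$, the preimages of its members, together
with $0$, form a Koszul filtration of $R$.

In the same way, $R^+=A^+[e]/(e^2,eH)$ always has a Koszul filtration, and so
it is Koszul. Let $\mathfrak b$ be the ideal of $R$ generated by
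$Y''=K^3\otimes T''$. Then
\[
\mathfrak b=Y''\oplus(P\otimes T'')\oplus Y''e\qquad\text{and}\qquad
\mathfrak b^2=0 .
\]
The decomposition $T=T'\oplus T''$ identifies $\gr_{\mathfrak b}R$ with $R$ as
a vector space. The only change in the multiplication is that the products $uv$
with $u,v\in F$ lose their components in $P\otimes T''$. Hence
$\gr_{\mathfrak b}R\cong R^+$, and $R$ is Koszul by Remark~\ref{rem:basic}(2).
\end{proof}

\section{Characteristic sets and undecidability}

It remains to construct suitable machines. A \emph{program} with registers
$t=x_1,x_2,\ldots,x_{r-1}$ is a finite directed graph with an entry node. Each
arrow either does nothing, or carries one of the instructions
\[
x_j\leftarrow x_j+1,\qquad x_j\leftarrow tx_j,\qquad x_j\leftarrow t^{-1}x_j,
\qquad\text{test }x_j=c,\qquad\text{test }x_j\neq c,
\]
where $j\ge2$ and $c\in\{0,1\}$. An \emph{execution} over a field $K$ starts at
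the entry node, with any values in $K$ such that $t\ne0$, and follows arrows.
An arrow carrying a test may be followed only if the test holds.

\begin{Lemma}\label{lem:program}
From a program one can compute a machine which, over any field, has an infinite
run if and only if the program has an infinite execution.
\end{Lemma}

\begin{proof}
In this proof we write a vector as $s=(s_0,\ldots,s_{r-1})$. If $s_0\ne0$, it
represents the register values $x_j=s_j/s_0$. Each test then asks whether $s$
lies on, or off, a hyperplane which is a direct summand of $\ZZ^r$. Add a path
of two arrows from a new node $o$ to the entry node, carrying the tests
$s_0\neq0$ and $s_1\neq0$. Then subdivide every arrow into four, three of which
do nothing. The underlying graph is now simple and has no triangles.

Consider an arrow $p\to q$. Put $B_{qp}=S_p$, so that there are no moves from
$q$ to $p$. If the arrow tests an inequality, let $B_{pq}$ be the corresponding
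hyperplane. Otherwise let $B_{pq}=0$.

Suppose first that the instruction is not a multiplication or a division. Let
$g\in\mathrm{GL}_r(\ZZ)$ replace $s_j$ by $s_j+s_0$ if the instruction is
$x_j\leftarrow x_j+1$, and let $g$ be the identity otherwise. If the arrow
tests an equality, let $D$ be the corresponding hyperplane, and let $D=\ZZ^r$
otherwise. Let $N_{pq}$ be spanned by the tensors $s\otimes g(s)$ with
$s\in D$. Up to the automorphism $1\otimes g$, this is the direct summand of
symmetric tensors in $D\otimes D$. Over any field, a nonzero tensor
$s\otimes s'$ lies in $N_{pq}$ if and only if $s\in D$ and $s'\in Kg(s)$. So
\eqref{eq:regular} holds at both ends of this edge.

For the instruction $x_j\leftarrow tx_j$, let $N_{pq}$ be the common kernel of
the bilinear forms
\[
s_0s'_i-s_is'_0\quad(1\le i\le r-1,\ i\ne j),\qquad s_0s'_j-s_js'_1 .
\]
Their first terms show that they are part of a basis of $(S_p\otimes S_q)^*$.
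Hence they define $N_{pq}$ over every field. If $s_0s_1\neq0$, then $S_q(s)$ is
the line representing the new register values. If $s'_0s'_1\ne0$, then
$S_p(s')$ is the line representing the old ones. For a division, interchange
$s$ and $s'$. From the entry node onwards, every configuration in a run
satisfies $s_0s_1\neq0$. Thus \eqref{eq:regular} holds for these edges too, and
the moves carry out exactly the instructions of the program.
\end{proof}

\begin{Remark}\label{rem:counters}
Programs simulate counter machines as follows. A counter with value $n$ is a
register with value $t^n$, and the program begins by testing that all these
registers equal $1$. To increment a counter, multiply its register by $t$ and
then test that it differs from $1$. To decrement it, divide by $t$. To branch,
use two arrows testing whether the register equals $1$ or not. A halting state
is a node with no outgoing arrows.

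If a counter has reached the value $n$, then the tests have verified that
$t^i\ne1$ for $1\le i\le n$. Hence every branch is taken correctly, and every
execution follows the computation of the counter machine until it stops. If $t$
has infinite multiplicative order, then the tests after increments never fail.
Such a $t$ exists whenever $K$ is not algebraic over a finite field.
\end{Remark}

\begin{Theorem}\label{thm:charsets}
A subset $X$ of $\{0\}\cup\{\text{primes}\}$ is the characteristic set of a
standard graded $\ZZ$-algebra if and only if $X$ is finite or contains $0$, and
the set of primes not in $X$ is recursively enumerable. In this case
$X=\chi(\MR)$ for a machine algebra $\MR$. Moreover, $\MR_K$ has a Koszul
filtration whenever $\chara K\in X$ and $K$ is not algebraic over a finite
field.
\end{Theorem}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop:necessary}. For the
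converse, Theorem~\ref{thm:main} and Lemma~\ref{lem:program} reduce the problem
to writing a program with an infinite execution over the required fields, and
over no field whose characteristic lies outside $X$. The program has a register
$z$, and it begins by testing $z=0$.

Suppose that $0\notin X$, so that $X$ is finite. Let $m$ be the product of the
primes in $X$, with $m=1$ if $X$ is empty. Add $1$ to $z$ exactly $m$ times,
test $z=0$, and then enter a loop that does nothing. There is an infinite
execution over $K$ if and only if $\chara K\in X$.

Suppose that $0\in X$. Choose a counter machine that halts on the input
$(n,0,\ldots,0)$ if and only if $n$ is a prime not in $X$, and represent its
counters as in Remark~\ref{rem:counters}. The program repeatedly adds $1$ to
$z$ and increments the first counter, until $z=0$ again. It then simulates the
counter machine. In characteristic $0$, the choice $t=2$ gives an execution
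that stays in the first loop forever. In characteristic $p$, an infinite
execution leaves this loop with the counter values $(p,0,\ldots,0)$, so its
existence implies $p\in X$. Conversely, if $p\in X$, then every $t$ of infinite
order gives an infinite execution.
\end{proof}

\begin{Corollary}\label{cor:infinite}
There is a standard graded $\QQ$-algebra $R$, with $\dim R_3=1$ and $R_4=0$,
which has a Koszul filtration but has no finite Koszul filtration over any
extension field of $\QQ$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:charsets} to $X=\{0\}$, and put $R=\MR_\QQ$. The last
assertion follows from Proposition~\ref{prop:necessary}(3).
\end{proof}

Over a finite field there are only finitely many linear ideals, so an
exhaustive search decides whether a Koszul filtration exists. Our last result
shows that no method can do so over $\QQ$, over $\mathbb C$, or over
$\mathbb F_p(t)$.

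\begin{Theorem}\label{thm:undecidable}
Let $K$ be a field that is not algebraic over a finite field. There is no
algorithm which, given the multiplication table of a machine algebra $\MR$,
decides whether the Koszul algebra $\MR_K$ has a Koszul filtration.
\end{Theorem}

\begin{proof}
Given a counter machine, form the program of Remark~\ref{rem:counters}, the
machine $\MM$ of Lemma~\ref{lem:program}, and the algebra $\MR(\MM)$. All three
constructions are effective. By Theorem~\ref{thm:main}, $\MR(\MM)_K$ has a
Koszul filtration if and only if the counter machine, started with all counters
equal to $0$, does not halt. The latter problem is undecidable.
\end{proof}

\end{document}
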